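\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The close-packing limit of hard spheres in dimensions $2$, $8$ and $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the infinite-volume Gibbs measures of hard spheres in dimensions $2$, $8$ and $24$ as the activity $z$ tends to infinity. We prove that the gaps between the spheres surrounding a typical sphere, multiplied by $\ln z$, converge in law. The limit is the infinite-volume limit of the uniform measure on the polytope introduced by Salsburg and Wood~\cite{SW} for finite systems. The thermodynamic and close-packing limits therefore commute in these dimensions, for local correlations as well as for the free energy. In particular, the first peak of the pair correlation function has a scaling limit, and we show that its tail is $\exp(-\Theta(t^d))$. The tail estimate also holds for the polytope of the face-centred cubic crystal, with exponent $3$.
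\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{packing} is a set $\omega\subseteq\R^d$ whose points are at mutual distance at least $1$. Its points are the centres of spheres of unit diameter. The hard-sphere model with activity $z>0$ in a bounded set $W$ is the Poisson process of intensity $z$ in $W$ conditioned to be a packing. Its partition function and pressure are
\[
Z_W:=\sum_{M\ge0}\frac{z^M}{M!}\int_{W^M}\prod_{i<j}\mathbf 1_{\{|x_i-x_j|\ge1\}}\,dx,\qquad P(z):=\lim_{T\to\infty}T^{-d}\ln Z_{[0,T]^d}.
\]
We use the following objects (see~\cite{Ru,CS} for background).
\begin{itemize}
\item $\mathbb P_z$ is any translation-invariant Gibbs measure on $\R^d$ with activity $z$. Its Palm measure $\mathbb P_z^0$ describes the packing seen from a typical sphere, placed at the origin.
\item $L\subseteq\R^d$, $d\geq2$, is a lattice with minimal distance $1$ and with $\rho_*$ points per unit volume. We write $A$ for its set of minimal vectors, $q:=|A|/2$, and $G$ for the group of orthogonal maps preserving $L$. We assume that
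\begin{equation}\label{A}\tag{A}
\begin{gathered}
A\text{ generates }L,\quad G\text{ is transitive on }A,\quad \{a\otimes a:a\in A\}\text{ spans the symmetric matrices,}\\
\text{and, for each }a\in A,\text{ the set }\{b\in A:a\cdot b=\tfrac12\}\text{ spans }\R^d.
\end{gathered}
\end{equation}
This holds for the lattices $A_d$, which include the triangular and face-centred cubic lattices, for $E_8$ and for the Leech lattice~\cite[Chapters 4 and 14]{CS}.
\end{itemize}

The classical description of a dense crystal goes back to Salsburg and Wood~\cite{SW}. Let $E$ be the set of edges $e=\{x,x+a\}$ with $x\in L$ and $a\in A$. For $u:L\to\R^d$, put
\[
g_e(u):=a\cdot\big(u(x+a)-u(x)\big).
\]
Index $N^d$ spheres by the torus $\T_N:=L/NL$, $N\ge3$, and place them at the points $(1+\kappa)x+\kappa v(x)$. To first order in $\kappa$, the gap along $e$ is $\kappa(1+g_e(v))$. When $\kappa\to0$ with $N$ fixed, the spheres are trapped near their sites and $v$ becomes uniformly distributed in the polytope
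\[
\mathcal P_N:=\{v:\T_N\to\R^d\ :\ v(0)=0,\ 1+g_e(v)\ge0\text{ for all }e\}.
\]
We denote by $\nu_N$ the law of the gaps $\gamma=(1+g_e(v))_{e\in E}$ for $v$ uniform in $\mathcal P_N$.

Statistical mechanics requires the limits in the opposite order, and the trapping argument is then unavailable: in a large system the free volume can be gathered in one place and used to rearrange the spheres. Whether the polytope still describes the infinite system is a difficulty already raised in~\cite{SW}; see also~\cite[Section II.A]{DTS}. We settle it for hard disks and in dimensions $8$ and $24$.

The statement requires a labelling of the spheres near a point $x\in\omega$. Let $B_k$ be the closed ball of radius $k\ge3$, and set
\[
\delta_k(x):=\min_{\iota}\max_{w\in L\cap B_k}\operatorname{dist}(\iota(w),\omega),
\]
the minimum being over the isometries with $\iota(0)=x$. If $\delta_k(x)$ is small enough, each $\iota(w)$ is close to a single point $y_w\in\omega$, and this labelling is unique up to $G$ (Lemma~\ref{l.match}). We choose one of the $|G|$ labellings uniformly at random and define the rescaled gaps
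\[
\gamma^z_e(x):=(\ln z)\,\big(|y_w-y_{w'}|-1\big),\qquad e=\{w,w'\}\subseteq B_k.
\]

\begin{theorem}[Close-packing limit]\label{t.main}
Under Assumption~\eqref{A}, the measures $\nu_N$ converge weakly to a measure $\nu$, and $N^{-d}\ln|\mathcal P_N|$ converges to a real number $s$.

Let moreover $d\in\{2,8,24\}$, and let $L$ be the triangular, $E_8$ or Leech lattice. Then, as $z\to\infty$, for every choice of the measures $\mathbb P_z$:
\begin{itemize}
\item[(i)] for each $k\ge3$, under $\mathbb P^0_z$, the variable $\delta_k(0)$ tends to $0$ in probability and the law of $(\gamma_e^z(0))_{e\subseteq B_k}$ converges to the law of $(\gamma_e)_{e\subseteq B_k}$ under $\nu$;
\item[(ii)] $P(z)=\rho_*\,(\ln z-d\ln\ln z+s-d)+o(1)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Tail of the gap distribution]\label{t.tail}
Under Assumption~\eqref{A}, there are constants $c,C\in(0,\infty)$ depending only on $L$ such that, for all $N\ge3$ and $e\in E$,
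\[
\nu_N[\gamma_e\ge t]\le Ce^{-ct^d}\quad\text{for }t\geq1,\qquad \nu_N[\gamma_e\ge t]\ge e^{-Ct^d}\quad\text{for }1\le t\le cN.
\]
Under $\nu$, the variable $\gamma_e$ has mean $1$ and a log-concave density, and both bounds hold for all $t\ge1$.
\end{theorem}

\begin{remark}
The following points clarify the scope of these results.
\begin{itemize}
\item The two theorems give the scaling form of the first peak of the pair correlation function. For $d\in\{2,8,24\}$ and $t\ge0$,
\[
\lim_{z\to\infty}\E^0_z\,\#\{y\in\omega:1+t/\ln z\le|y|\le1.1\}=|A|\,\nu[\gamma_e\ge t].
\]
The peak has a Gaussian tail for disks, and a thinner one in dimensions $8$ and $24$.
\item We assume neither uniqueness of the Gibbs measure nor long-range order, and we prove neither. All the information comes from regions of polylogarithmic size in $\ln z$.
\item In dimension $3$ we obtain the convergence of $\nu_N$ and the exponent $3$ for the face-centred cubic polytope, but not the exchange of limits. The densest packing is not unique there, and one would have to compare the entropies of the different stackings.
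\item We obtain no rate of convergence.
\end{itemize}
\end{remark}

\subsection{Related works}

After~\cite{SW}, Stillinger, Salsburg and Kornegay~\cite{SSK} developed a formal high-density expansion of the free energy of disks. Stillinger and Salsburg~\cite{SS} studied the geometry of the polytope and expressed the pair correlation function near contact through its sections. Fisher~\cite{Fi} proved bounds on the derivatives of the free energy near close packing. Donev, Torquato and Stillinger~\cite{DTS} computed the first peak for isostatic packings, whose polytope is a simplex. They point out that infinite packings are never jammed below close packing, although simulations indicate that the polytope predictions persist as $N\to\infty$. For crystals, the first peak is often modelled by a Gaussian~\cite{RMN}, while the simulations of Groh and Mulder~\cite{GM} show that the distribution of a sphere about its site decays faster than a fitted Gaussian. To our knowledge, neither the existence of the limit in Theorem~\ref{t.main}(i) nor the exponent in Theorem~\ref{t.tail} was known in any dimension $d\ge2$.

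Rigorous results on dense hard disks include the absence of positional order (Richthammer~\cite{Ri}), percolation at high activity (Aristoff~\cite{Ar}, Magazinov~\cite{Mag}) and orientational order when a lattice structure is imposed (Ga\'al~\cite{Ga}). Bowen, Michelen and Perkins~\cite{BMP} recently proved a phase transition in the hyperbolic plane. In dimensions $8$ and $24$ we rely on the solution of the packing problem by Viazovska~\cite{Vi} and Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV}, and on the uniqueness argument of Cohn and Elkies~\cite{CE}. Related stability estimates are due to B\"or\"oczky, Radchenko and Ramos~\cite{BRR}.

The measure $\nu_N$ is a vector-valued gradient model whose convex potential takes only the values $0$ and $+\infty$. For scalar models, Sheffield~\cite{Sh} proved uniqueness of free energy minimizers by cluster swapping, which uses the order of the heights. Magazinov and Peled~\cite{MP} obtained dimension-dependent tail exponents for scalar surfaces by gaining convexity from local resampling. Our use of the Pr\'ekopa--Leindler inequality follows Maurey~\cite{Mau}. Brunn--Minkowski arguments for periodic polytopes also appear in the work of Narayanan and Sheffield on random hives~\cite{NS}.

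\subsection{Sketch of proof}

\subsubsection{A large gap forces a crack}
A gap of size $t$ forces the gaps within distance of order $r$ to add up to at least $ctr^{d-1}$. Their typical sum is of order $r^d$. Symmetrization shows that sums of gaps have the exponential moments of sums of independent variables, so the choice $r=ct$ gives the cost $t^d$. Opening a flat crack gives the matching lower bound.

\subsubsection{Thermal motion makes the entropy strictly concave}
The potential has no strict convexity. However, a block of spheres with frozen surroundings explores a polytope, and the Brunn--Minkowski inequality is strict for polytopes which are not translates of each other. All states of nearly maximal entropy therefore have nearly the same statistics of block shapes. A shape only records the constraints that the block can reach. We show that in a large block almost all constraints are reached, so that the shape determines the law of the gaps.

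\subsubsection{Comparison with hard spheres}
The proofs of optimality of $L$ bound the number of missing spheres from below by the sum of the gaps, with the exact first-order constant. They also penalize defects. This bounds the partition function, tilted by a local observable, by a product of polytope integrals with arbitrary boundary conditions. A crystalline trial state gives the matching lower bound.

\subsection{Convention for constants}
The letters $c,C$ stand for positive finite constants whose values may change at each occurrence. Unless indicated otherwise, they depend only on $L$.

\section{Preliminary results and notation}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, the Lebesgue measure and the cardinality. Fix a basis $b_1,\dots,b_d$ of $L$, and let $r_0$ be the largest absolute value of a coordinate of a minimal vector. Set
\[
D_n:=\Big\{\sum_j i_jb_j\in L:0\le i_j<n\Big\},\qquad \Lambda_n:=\Big\{\sum_j i_jb_j\in L:r_0\le i_j<n-r_0\Big\}.
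\]
For a finite set $B\subseteq L$, let $E(B)$ be the set of edges meeting $B$. The edges of $E(\Lambda_n)$ are contained in $D_n$, and there are at most $qn^d$ of them. For an arbitrary real vector $\gamma$ indexed by the edges, define
\[
K_B(\gamma):=\{v\in(\R^d)^B:\gamma_e+g_e(v)\ge0\text{ for all }e\in E(B)\},
\]
where $v$ is extended by $0$. We define $K_{\T_N}(\gamma)$ in the same way, adding the condition $v(0)=0$. Thus $\mathcal P_N=K_{\T_N}(\mathbf 1)$. For $v$ supported in $B$, we have
\begin{equation}\label{e.basic}
\sum_e g_e(v)=0,\qquad K_B(\gamma+g(v))=K_B(\gamma)-v,\qquad \frac{K_B(\gamma)+K_B(\gamma')}2\subseteq K_B\Big(\frac{\gamma+\gamma'}2\Big),
\end{equation}
and the same holds on the torus. By the first identity, $g(v)$ is bounded on each of these polytopes. Summing along lattice lines then shows that $K_B(\gamma)$ is compact. For $v\in\mathcal P_N$, the gaps along a closed lattice line add up to $N$, so each gap is at most $N$.

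\begin{lemma}\label{l.char}
If $\chi:L\to\mathbb C^*$ is a nontrivial homomorphism, then $\{a\in A:\chi(a)\ne1\}$ spans $\R^d$. Consequently $K_{\T_N}(\gamma)$ is compact, and $\max|v|\le N^C$ for $v\in\mathcal P_N$.
\end{lemma}
\begin{proof}
Some $a\in A$ has $\chi(a)\neq1$. If $b\in A$ and $a\cdot b=\frac12$, then $a-b\in A$, and $\chi(b)\ne1$ or $\chi(a-b)\ne1$. The span thus contains every such $b$, and equals $\R^d$. For a character of $\T_N$, $\chi(a)\ne1$ implies $|\chi(a)-1|\ge c/N$. Parseval's identity gives $\sum_x|v(x)-\bar v|^2\le CN^2\sum_eg_e(v)^2$, where $\bar v$ is the mean of $v$.
\end{proof}

A function $\varphi$ on $[0,\infty)^E$ is \emph{local} if it depends on finitely many coordinates, and $\tau_x\varphi$ denotes its translate by $x\in L$. When $|K_B(\gamma)|>0$, we write $\mathsf E_B\varphi(\gamma)$ for the average of $\varphi(\gamma+g(v))$ over $v\in K_B(\gamma)$.

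\subsection{Log-concavity}

We use the following classical facts~\cite{Sc}. For convex bodies $K,K'\subseteq\R^j$, the Brunn--Minkowski inequality gives
\begin{equation}\label{e.BM}
\mathcal D(K,K'):=2\ln\Big|\frac{K+K'}2\Big|-\ln|K|-\ln|K'|\ \ge\ 2j\ln\cosh\Big(\frac1{2j}\ln\frac{|K'|}{|K|}\Big)\ge0,
\end{equation}
and $\mathcal D(K,K')=0$ only if $K'$ is a translate of $K$. By~\eqref{e.basic}, the maps $\gamma\mapsto\ln|K_B(\gamma)|$ and $\gamma\mapsto\ln|K_{\T_N}(\gamma)|$ are concave. The Pr\'ekopa--Leindler inequality states that nonnegative measurable functions with $f(y)f'(y')\le h(\frac{y+y'}2)^2$ for all $y,y'$ satisfy $\int f\int f'\le(\int h)^2$. Affine images and weak limits of log-concave measures are log-concave.

\begin{lemma}[Symmetrization]\label{l.sym}
If $\bar\gamma$ is the mean of $\gamma$ over the $qN^d$ edges of $\T_N$, then
\[
|K_{\T_N}(\gamma)|\le|\mathcal P_N|\,\max(\bar\gamma,0)^{d(N^d-1)}.
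\]
\end{lemma}
\begin{proof}
The volume does not depend on the choice of the pinned site. It is therefore invariant under the action of $G$ and of the translations on $\gamma$, and this action is transitive on the edges. By concavity, replacing $\gamma$ by its group average $\bar\gamma\mathbf 1$ does not decrease the volume. We conclude by scaling.
\end{proof}

The same symmetries preserve $\nu_N$. In particular, each gap has mean $1$.

\section{The tail of the gap distribution}

This section contains the proof of Theorem~\ref{t.tail}. We begin with its deterministic part.

\subsection{Propagation of a large gap}

\begin{proposition}\label{p.crack}
Let $u:L\to\R^d$ be such that $\gamma:=g(u)$ is nonnegative. For every edge $e_0\ni0$ and every $r\ge1$,
\[
\gamma_{e_0}\le Cr^{1-d}\sum_{e\subseteq B_{Cr}}\gamma_e.
\]
\end{proposition}
\begin{proof}
\textit{Step 1. A planar inequality.} Let $a,b\in A$ with $a\cdot b=\frac12$, and consider the triangular lattice $\Pi=x+\Z a+\Z b$. Around any site of $\Pi$, the sum of $g_e(u)$ over the six spokes equals its sum over the six edges of the rim. This follows from the relation $a_{j-1}+a_{j+1}=a_j$ between consecutive directions. Multiplying by a finitely supported $\psi:\Pi\to\R$ and summing over the sites gives
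\[
\sum_{e}w_e\gamma_e=0,\qquad w_{\{y,y'\}}:=\psi(p)+\psi(p')-\psi(y)-\psi(y').
\]
The sum is over the edges of $\Pi$, and $p,p'$ are the common neighbours of $y,y'$ in $\Pi$.

Take $\psi(x+ia+jb)=|j|\chi(i/r,j/r)$, where $\chi\ge0$ is smooth, compactly supported and equal to $1$ on $[-2,2]^2$. On the line $j=0$ we have $w_e\ge0$, and $w_e=2$ for the edges starting at $|i|\le r$. For any other edge, the rhombus $y,p,y',p'$ lies in $\{j\ge0\}$ or in $\{j\le0\}$. Then $w_e$ is a second difference of $\pm j\chi(i/r,j/r)$, so $|w_e|\le C/r$. Hence
\begin{equation}\label{e.planar}
\sum_{|i|\le r}\gamma_{\{x+ia,\,x+(i+1)a\}}\le\frac Cr\sum_{e\subseteq\Pi\cap(x+B_{Cr})}\gamma_e.
\end{equation}

\step{Step 2. Induction on the dimension.} We claim that, for every $j$-dimensional subspace $H$ spanned by minimal vectors,
\[
\sum_{e\subseteq H\cap B_r}\gamma_e\le Cr^{j-d}\sum_{e\subseteq B_{Cr}}\gamma_e.
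\]
This is trivial for $j=d$. If $j<d$ and $a\in A\cap H$, Assumption~\eqref{A} provides $b\in A\setminus H$ with $a\cdot b=\frac12$. Apply~\eqref{e.planar}, with $2r$ in place of $r$, once to each line $x+\Z a$ with $x\in L\cap H\cap B_r$. Distinct lines give disjoint planes, all contained in $H+\R b$. Summing over the lines and over $a$ reduces the claim to the case $j+1$. The case $j=1$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{t.tail}}

\step{Step 1. Upper bound.} Set $\alpha:=d/(4q)$. For any nonnegative vector $\beta$ indexed by the edges of $\T_N$, Lemma~\ref{l.sym} gives
\[
\nu_N[\gamma_e\ge\beta_e\text{ for all }e]=\frac{|K_{\T_N}(\mathbf 1-\beta)|}{|\mathcal P_N|}\le\exp\Big(-2\alpha\sum_e\beta_e\Big).
\]
Write $e^{\alpha\gamma_e}=1+\int_0^\infty\alpha e^{\alpha b}\mathbf 1_{\{\gamma_e\ge b\}}\,db$ and expand the product. For every set $S$ of edges of $\T_N$, we obtain
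\begin{equation}\label{e.expmom}
\int\exp\Big(\alpha\sum_{e\in S}\gamma_e\Big)\,d\nu_N\le2^{|S|}.
\end{equation}
Proposition~\ref{p.crack} applies to $u(x)=x+v(x)$. For $1\le r\le cN$ the ball $B_{Cr}$ embeds in the torus, and~\eqref{e.expmom} yields $\nu_N[\gamma_{e_0}\ge t]\le\exp(Cr^d-ctr^{d-1})$. We may assume that $t$ is large and at most $N$. We then take for $r$ a small multiple of $t$.

\step{Step 2. Making room.} We show that, for every set $S$ of edges,
\begin{equation}\label{e.room}
\nu_N[\gamma_e\ge\tfrac12\text{ for all }e\in S]\ge2^{-|S|}.
\end{equation}
The vector $X=(\gamma_e)_{e\in S}$ has mean $\mathbf 1$ and a log-concave density $f$ on an affine space of dimension $j\le|S|$. The event contains $\{(\mathbf 1+x)/2:f(x)>0\}$. Its probability is thus at least
\[
2^{-j}\int\sqrt{f(\mathbf 1)f(x)}\,dx\ge2^{-j}\exp\Big(\tfrac12\ln f(\mathbf 1)-\tfrac12\E\ln f(X)\Big)\ge2^{-j},
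\]
by two applications of Jensen's inequality.

\step{Step 3. Lower bound.} Let $e_0=\{0,a_0\}$. Let $\chi\ge0$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$, and set
\[
w(x):=t\,\chi(x/r)\,\mathbf 1_{\{a_0\cdot x>0\}}\,a_0.
\]
Then $w(0)=0$ and $g_{e_0}(w)=t$. We have $g_e(w)\ge0$ if $e$ has exactly one endpoint in the half-space, and $|g_e(w)|\le Ct/r$ otherwise. Choose $r=Ct$ so that $g(w)\ge-\frac12$. For $t\le cN$ we may regard $w$ as a function on $\T_N$. Let $S$ be the set of edges meeting its support. Translation by $w$ maps the event in~\eqref{e.room} into $\mathcal P_N\cap\{\gamma_{e_0}\ge t\}$ and preserves volume. Since $|S|\le Ct^d$, the bound follows.

\step{Step 4. Passage to the limit.} The upper bound gives tightness and uniform integrability. Under any subsequential limit of $\nu_N$, the law of $\gamma_e$ is log-concave, has mean $1$ and satisfies both bounds. By the lower bound it is not a point mass, so it has a density. The convergence of the whole sequence is proved in the next section.\qed

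\section{Stability of the maximal entropy}

Here we prove the first sentence of Theorem~\ref{t.main}, together with an estimate which is uniform in the boundary condition. Fix a subsequential limit $\nu$ of $\nu_N$. For a bounded function $\Psi$ of the gaps in $E(\Lambda_n)$, define
\[
F_n(\gamma,\Psi):=\ln\int_{K_{\Lambda_n}(\gamma)}e^{\Psi(\gamma+g(v))}\,dv-\frac dq\sum_{e\in E(\Lambda_n)}\gamma_e,\qquad F_n(\gamma):=F_n(\gamma,0).
\]
By~\eqref{e.basic}, these quantities are unchanged when $\gamma$ is replaced by $\gamma+g(v)$. Their suprema over all real $\gamma$ and over $\gamma\ge0$ thus coincide. For a bounded local function $\varphi$, put
\[
\Psi_n^\varphi:=\sum_x\big(\tau_x\varphi-\nu(\varphi)\big).
\]
The sum runs over the sites of $\Lambda_n$ whose distance to $L\setminus\Lambda_n$ exceeds a sufficiently large constant. Changing this constant affects $O(n^{d-1})$ terms and plays no role below.

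\begin{proposition}[Stability]\label{p.stab}
For every bounded continuous local function $\varphi$ and every $\ep>0$, there is $\theta\in(0,1]$ such that
\[
\limsup_{n\to\infty}\ n^{-d}\sup_\gamma F_n(\gamma,\theta\Psi_n^\varphi)\le s-d+\theta\ep.
\]
\end{proposition}

\subsection{The entropy per site}

\begin{lemma}\label{l.ent}
The limit $s=\lim N^{-d}\ln|\mathcal P_N|$ exists and is finite. As $n\to\infty$,
\begin{equation}\label{e.opt}
\sup_\gamma F_n(\gamma)\le(s-d)n^d+o(n^d),\qquad \nu(F_n)\ge(s-d)n^d-o(n^d),
\end{equation}
and $\ln|K_{\Lambda_n}(\mathbf 1)|\ge sn^d-o(n^d)$. Moreover, $\nu(\mathsf E_B\varphi)=\nu(\varphi)$ for all finite $B$ and all bounded local $\varphi$.
\end{lemma}
\begin{proof}
\textit{Step 1. From a box to a torus.} Let $\gamma\ge0$ be given on $E(\Lambda_n)$. Extend it by $0$ to $\T_n$, add $1$ on every edge meeting $\T_n\setminus\Lambda_n$, and call the result $\gamma'$. The polytope $K_{\T_n}(\gamma')$ contains the product of $K_{\Lambda_n}(\gamma)$ with a ball of radius $\frac12$ for each remaining nonzero site. Lemma~\ref{l.sym} and the inequality $\ln t\le t-1$ give
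\begin{equation}\label{e.boxtorus}
F_n(\gamma)\le\ln|\mathcal P_n|+d(n^d-1)\ln\bar\gamma'-dn^d\bar\gamma'+Cn^{d-1}\le\ln|\mathcal P_n|-dn^d+Cn^{d-1}.
\end{equation}

\step{Step 2. From a torus to boxes.} Let $J=\lfloor N/n\rfloor$, identify $\T_N$ with $D_N$, and let $\Gamma$ be the complement of the blocks $\Lambda_n+ny$, $y\in D_J$. Take $v$ uniform in $\mathcal P_N$. Given $v|_\Gamma$, the blocks are independent and uniform in their polytopes. The chain rule for the differential entropy $h$ gives
\[
\ln|\mathcal P_N|=h(v|_{\Gamma\setminus\{0\}})+J^d\,\nu_N\big(\ln|K_{\Lambda_n}|\big).
\]
To bound the first term, choose linearly independent $a_1,\dots,a_d\in A$. For each $i$ in turn, reveal the coordinates $a_i\cdot v(x)$, $x\in\Gamma$, in increasing order of $a_i\cdot x$. If $x$ is farther than $Cn$ from $L\setminus D_N$, then $x-na_i\in\Gamma$ and $\E|a_i\cdot(v(x)-v(x-na_i))|\le2n$. The conditional entropy of this coordinate is then at most $C\ln n$, and there are at most $CN^d/n$ such coordinates. By Lemma~\ref{l.char}, each of the other $O(nN^{d-1})$ coordinates has entropy at most $C\ln N$. For fixed $n$ and $N\to\infty$, we get
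\begin{equation}\label{e.torusbox}
N^{-d}\ln|\mathcal P_N|\le(J/N)^d\,\nu_N\big(\ln|K_{\Lambda_n}|\big)+\frac{C\ln n}n+o(1).
\end{equation}

\step{Step 3. Conclusion.} We have $\nu_N(\ln|K_{\Lambda_n}|)\le\nu_N(F_n)+dn^d$. The two estimates therefore imply
\[
\limsup_{N\to\infty}N^{-d}\ln|\mathcal P_N|\le n^{-d}\ln|\mathcal P_n|+\frac{C\ln n}{n}.
\]
Since $|\mathcal P_N|\ge c^{N^d}$, the limit $s$ exists and is finite. The first inequality of~\eqref{e.opt} now follows from~\eqref{e.boxtorus}. The bound on $|K_{\Lambda_n}(\mathbf 1)|$ follows from~\eqref{e.torusbox} and Jensen's inequality.

All gaps are $\nu$-almost surely positive, and $F_n$ is continuous at such points and bounded above. Hence $\nu(F_n)\ge\liminf_N\nu_N(F_n)$, and~\eqref{e.torusbox} gives the second inequality of~\eqref{e.opt}. Finally, $\nu_N(\mathsf E_B\varphi)=\nu_N(\varphi)$ for large $N$. For continuous $\varphi$, the function $\mathsf E_B\varphi$ is continuous at positive $\gamma$, so the identity passes to the limit. It extends to measurable $\varphi$ because it is an equality of measures.
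\end{proof}

\subsection{Strict concavity for the shape of a block}

Let $\mathcal K_B$ be the set of polytopes $K_B(\gamma)$ with nonempty interior, considered up to translation. We give it the Hausdorff distance between the representatives with barycentre $0$. It is locally compact by Blaschke's selection theorem. The possible facet normals form a fixed finite set, so the area of the facet with a given normal is a continuous function on $\mathcal K_B$. We identify $\psi\in C_c(\mathcal K_B)$ with the local function $\gamma\mapsto\psi(K_B(\gamma))$, set to $0$ when the interior is empty. By~\eqref{e.basic}, this function does not change when the sites of $B$ move.

\begin{lemma}\label{l.strict}
Let $\psi\in C_c(\mathcal K_B)$ and $\ep>0$. For all sufficiently small $\theta>0$ and all $K,K'\in\mathcal K_B$,
\[
\theta|\psi(K)-\psi(K')|\le\mathcal D(K,K')+\theta\ep.
\]
\end{lemma}
\begin{proof}
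It suffices to bound $\mathcal D$ away from $0$ on the pairs with $|\psi(K)-\psi(K')|\ge\ep$. We may assume that $K\in\operatorname{supp}\psi$ and $\mathcal D(K,K')\le1$. By~\eqref{e.BM}, $|K'|$ is then bounded above and below, and $|K+K'|$ is bounded above. Since $K$ contains a ball of fixed radius, the diameter of $K'$ is bounded. These pairs thus form a compact set, on which $\mathcal D$ is continuous and positive.
\end{proof}

\subsection{Proof of Proposition~\ref{p.stab}}

\step{Step 1. Functions of the shape.} Let $\psi\in C_c(\mathcal K_B)$. Choose an integer $p$ such that the sets $E(B+x)$, $x\in pL$, are disjoint. Let $X$ be the part of one coset of $pL$ which lies in the range of summation, and let $\sigma_x\in[-1,1]$ be arbitrary. Put $\Psi=\sum_{x\in X}\sigma_x(\tau_x\psi-\nu(\psi))$. We claim that, for $\theta$ as in Lemma~\ref{l.strict} and all $\gamma,\gamma'$,
\begin{equation}\label{e.PL}
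F_n(\gamma,\theta\Psi)+F_n(\gamma',-\theta\Psi)\le2F_n\Big(\frac{\gamma+\gamma'}2\Big)+\theta\ep|X|.
\end{equation}
The constants $\nu(\psi)$ and the terms linear in $\gamma,\gamma'$ cancel. Let $y$ be the displacement on $\Lambda_n\setminus(B+X)$, and put $K_x=K_{B+x}(\gamma+g(y))$. Integrating over the blocks first, the first integral becomes the integral of
\[
f(y)=\mathbf 1_{\{\gamma+g(y)\ge0\text{ on }E(\Lambda_n)\setminus E(B+X)\}}\prod_{x\in X}|K_x|\,e^{\theta\sigma_x\psi(K_x)}.
\]
Define $f'$ in the same way from $(\gamma',-\theta)$, and $h$ from $(\frac{\gamma+\gamma'}2,0)$. By~\eqref{e.basic} and Lemma~\ref{l.strict}, we have $f(y)f'(y')\le e^{\theta\ep|X|}h(\frac{y+y'}2)^2$. The Pr\'ekopa--Leindler inequality proves~\eqref{e.PL}.

By Jensen's inequality, $F_n(\gamma',-\theta\Psi)\ge F_n(\gamma')-\theta\,\mathsf E_{\Lambda_n}\Psi(\gamma')$. We integrate~\eqref{e.PL} against $\nu(d\gamma')$ and use Lemma~\ref{l.ent}. Uniformly in $\gamma$ and $\sigma$, this gives
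\begin{equation}\label{e.class}
F_n(\gamma,\theta\Psi)\le(s-d)n^d+\theta\ep|X|+o(n^d).
\end{equation}
The map $\Psi\mapsto F_n(\gamma,\Psi)$ is convex. Applying~\eqref{e.class} with $p^d\theta$ and averaging over the $p^d$ cosets, we find, for all small $\theta$,
\begin{equation}\label{e.all}
F_n\Big(\gamma,\theta\sum_x\sigma_x(\tau_x\psi-\nu(\psi))\Big)\le(s-d+\theta\ep)n^d+o(n^d).
\end{equation}

\step{Step 2. Most constraints are facets.} For each $\gamma$, choose $\sigma_x$ in~\eqref{e.all} to be the sign of $\mathsf E_{\Lambda_n}\tau_x\psi(\gamma)-\nu(\psi)$. Apply Jensen's inequality, integrate against $\nu$ and use~\eqref{e.opt}. Since $\ep$ is arbitrary,
\begin{equation}\label{e.self}
\sum_x\int\big|\mathsf E_{\Lambda_n}\tau_x\psi-\nu(\psi)\big|\,d\nu=o(n^d).
\end{equation}
We use this with $B=\{0\}$. The cell $K_{\{0\}}(\gamma)$ is $\nu$-almost surely a convex body whose facet normals belong to $A$. By $G$-invariance, each $a\in A$ is an outer facet normal with positive probability. There is thus $\psi_a\in C_c(\mathcal K_{\{0\}})$ with $\psi_a\ge0$ and $\nu(\psi_a)>0$, which vanishes on the cells without such a facet.

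Suppose that $\mathsf E_{\Lambda_n}\tau_x\psi_a(\gamma)>0$, and let $e=\{x,x+a\}$. For a set of positive measure of positions of the other sites, the constraint of $e$ defines a facet of the cell of $x$. By Fubini's theorem, it defines a facet of $K_{\Lambda_n}(\gamma)$. By~\eqref{e.self}, the expected number of edges of $E(\Lambda_n)$ which do not define a facet is therefore $o(n^d)$.

\step{Step 3. General observables.} We may assume that $|\varphi|\le1$. Let $S$ be the finite set of edges on which $\varphi$ depends. By Step~2 and stationarity, some translate $B$ of some box $\Lambda_j$ contains both endpoints of all edges of $S$ and has the following property: with $\nu$-probability at least $1-\ep$, every $e\in S$ defines a facet of $K_B(\gamma)$.

Let $O\subseteq\mathcal K_B$ be the open set of shapes having a facet with inner normal $g_e$ for each $e\in S$. No other constraint has a normal proportional to $g_e$. If $K=K_B(\gamma)$ belongs to $O$, it follows that $\gamma_e=-\min_Kg_e$ for $e\in S$. In that case $\mathsf E_B\varphi(\gamma)$ equals
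\[
\widetilde\varphi(K):=\frac1{|K|}\int_K\varphi\Big(\big(g_e(v)-\min_Kg_e\big)_{e\in S}\Big)\,dv,
\]
which is a continuous function on $\mathcal K_B$. Choose $\chi\in C_c(O)$ with $0\le\chi\le1$ and $\nu(\chi)\ge1-2\ep$, and put $\psi:=\chi(\widetilde\varphi-1)$. Then
\[
\mathsf E_B\varphi\le1+\psi\le\mathsf E_B\varphi+2(1-\chi),\qquad\text{so that}\qquad 1+\nu(\psi)\le\nu(\varphi)+4\ep.
\]
Take $X$ as in Step~1. Given the sites outside $B+X$, the variables $\tau_x\varphi$, $x\in X$, are independent and take values in $[-1,1]$. Hoeffding's lemma yields
\[
F_n\Big(\gamma,\theta\sum_{x\in X}(\tau_x\varphi-\nu(\varphi))\Big)\le F_n\Big(\gamma,\theta\sum_{x\in X}(\tau_x\psi-\nu(\psi))\Big)+\Big(4\theta\ep+\frac{\theta^2}2\Big)|X|.
\]
For small $\theta$, \eqref{e.class} bounds this by $(s-d)n^d+6\theta\ep|X|+o(n^d)$. Averaging over the cosets as before proves the proposition, with $6\ep$ in place of $\ep$.\qed

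\medskip
We can now prove the convergence of $\nu_N$. Any other subsequential limit $\nu'$ also satisfies Lemma~\ref{l.ent}. Integrate the inequality $F_n(\gamma)+\theta\,\mathsf E_{\Lambda_n}\Psi_n^\varphi(\gamma)\le F_n(\gamma,\theta\Psi_n^\varphi)$ against $\nu'$ and apply Proposition~\ref{p.stab}. This gives $\nu'(\varphi)\le\nu(\varphi)+\ep$ for all $\varphi$ and $\ep$. Hence $\nu'=\nu$.

\section{The close-packing limit}

From now on $d\in\{2,8,24\}$, and $L$ is the triangular, $E_8$ or Leech lattice. We state two geometric estimates, which are proved in the appendices, and then compare lower and upper bounds on the partition function.

\subsection{Scales and geometric estimates}

Define $\lambda>0$ by $z=\lambda^de^{\lambda+d-s}$, so that
\begin{equation}\label{e.lambda}
\lambda=\ln z-d\ln\ln z+s-d+o(1).
\end{equation}
We use the parameters
\[
\zeta:=ze^{-\lambda}=\lambda^de^{d-s},\qquad\lambda':=(1-2\lambda^{-1/8})\lambda,\qquad\eta:=\lambda^{-3/4},\qquad m:=\lceil(\ln\lambda)^2\rceil,\qquad\ell:=m^2.
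\]
Write $\delta:=\delta_{10}$. For $x,y\in\omega$, write $y\sim x$ if $0<|x-y|\le1.1$, and put $t_{xy}:=|x-y|-1$. A point $x$ is \emph{ordered} if $\delta(x)\le\eta_0$ and $t_{xy}\le\eta$ for all $y\sim x$. Here $\eta_0>0$ is a sufficiently small constant depending only on $L$.

\begin{proposition}[Cost of gaps and defects]\label{p.deficit}
Let $\omega$ be a $T\Z^d$-periodic packing with $M$ points per period, and let $\Delta:=\rho_*T^d-M$. Summing and counting over the points $x$ of one period,
\[
\frac d{2q}\sum_{x:\,\delta(x)\le\eta_0}\ \sum_{y\sim x}(t_{xy}-Ct_{xy}^2)\le\Delta,\qquad\#\{x:\delta(x)>\eta_0\}\le C(\eta_0)\Delta.
\]
The constant in the first inequality does not depend on $\eta_0$.
\end{proposition}

For a cube $Q$ of side $\ell$, let $Q'$ and $Q''$ be the sets of points of $Q$ at distance at least $m/2$ and $m$, respectively, from its boundary.

\begin{proposition}[Ordered regions are crystals]\label{p.crystal}
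Let $z$ be large. Suppose that all points of $\omega\cap Q'$ are ordered and that $\omega\cap Q''\ne\emptyset$. Then there is an isometry $\iota$ such that each point of $\iota(L)\cap Q''$ is within $C\ell^2\eta$ of a point of $\omega$. All but $Cm\ell^{d-1}$ points of $\omega\cap Q$ are obtained in this way.
\end{proposition}

For small $\eta_0$, each term of the sum in Proposition~\ref{p.deficit} is at least $t_{xy}/2$. At most $C\Delta/\eta$ points per period are therefore not ordered. We use this bound on a fraction $\lambda^{-1/8}$ of $\Delta$, and the first inequality of the proposition on the rest. For large $z$, we obtain
\begin{equation}\label{e.U}
\lambda\Delta\ge\sum_xU(x),\qquad U(x):=\begin{cases}\frac d{2q}\lambda'\sum_{y\sim x}t_{xy}&\text{if $x$ is ordered},\\[2pt] c\lambda^{1/8}&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Lower bound on the pressure}

\begin{lemma}\label{l.lower}
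As $z\to\infty$, we have $P(z)\ge\rho_*\lambda-o(1)$.
\end{lemma}
\begin{proof}
Fix $n$ and $\kappa\in(0,1)$, and consider the points
\[
y_x=\Big(1+\frac{1+\kappa}\lambda\Big)x+\frac{v(x)}\lambda.
\]
Here $x$ ranges over those tiles $D_n+nw$, $w\in L$, whose dilated images lie in a large cube, at distance at least $1$ from its boundary. On each block $\Lambda_n+nw$ we let $v$ range over a copy of $K_{\Lambda_n}(\mathbf 1)$. At the other sites we require $|v(x)|\le\kappa/2$. For $a\in A$,
\[
|y_{x+a}-y_x|\ge a\cdot(y_{x+a}-y_x)=1+\frac{1+\kappa+g_{\{x,x+a\}}(v)}\lambda\ge1.
\]
Since $|v|\le C(n)$, these points form a packing for large $z$, and distinct $v$ give distinct unlabelled packings. By Lemma~\ref{l.ent}, their contribution to $\ln Z$ is at least $\ln z-d\ln\lambda+s-\ep_n=\lambda+d-\ep_n$ per site, where $\ep_n\to0$ for fixed $\kappa$. Thus
\[
P(z)\ge\rho_*\Big(1-\frac{d(1+\kappa)}\lambda\Big)(\lambda+d-\ep_n)=\rho_*(\lambda-d\kappa-\ep_n)+O(\lambda^{-1}).
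\]
Let $z\to\infty$, then $n\to\infty$, then $\kappa\to0$.
\end{proof}

\subsection{Upper bound on the tilted partition function}

Fix $k\ge3$, and let $\ep_0>0$ be small enough for the labelling to be unique up to $G$ when $\delta_k\le\ep_0$. Let $\varphi$ be a continuous, compactly supported, $G$-invariant function of $(\gamma_e)_{e\subseteq B_k}$ with $|\varphi|\le1$. Set
\[
\Phi(x):=\begin{cases}\varphi(\gamma^z(x))-\nu(\varphi)&\text{if }\delta_k(x)\le\ep_0,\\1&\text{otherwise}.\end{cases}
\]
For large $z$ and $x\in Q'$, the values $\Phi(x)$ and $U(x)$ depend only on $\omega\cap Q$. Define
\[
Y(\theta):=\sum_{M\geq0}\frac{\zeta^M}{M!}\int_{Q^M}\mathbf 1_{\{\omega\text{ is a packing}\}}\exp\Big(\sum_{x\in\omega\cap Q'}\big(\theta\Phi(x)-U(x)\big)\Big)\,d\omega.
\]

\begin{lemma}\label{l.upper}
Let $\ep>0$, and let $\theta$ be either $0$ or the number given by Proposition~\ref{p.stab}. Then $\ell^{-d}\ln Y(\theta)\le C\theta\ep+o(1)$ as $z\to\infty$.
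\end{lemma}
\begin{proof}
\textit{Step 1. Decomposition into patches.} A packing of $Q$ has at most $C\ell^d$ points. Integrating one point freely over $Q$ costs a factor of at most $e^2\zeta\ell^d\le\lambda^C$. The configurations with a point of $Q'$ which is not ordered thus contribute at most $\exp(C\ell^d\ln\lambda-c\lambda^{1/8})\le1$. Those with no point in $Q''$ contribute at most $\exp(Cm\ell^{d-1}\ln\lambda)=e^{o(\ell^d)}$.

Proposition~\ref{p.crystal} applies to all other configurations. Tiling $L$ by translates of $D_m$, we split each of them into $J\le C\ell^d/m^d$ patches and at most $Cm\ell^{d-1}$ further points. A \emph{patch} is a family $(y_w)_{w\in D_m}$ of points of $Q'$ with $|y_w-\iota(w)|\le C\ell^2\eta$ for some isometry $\iota$. At least one of the $M!$ orderings of the points lists the patches one after another, each in a prescribed order of $D_m$, followed by the further points. We may therefore drop the factor $1/M!$ and integrate over such lists.

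We bound the integrand by a product over the patches. At the further points, and at the sites $w$ within distance $k+1$ of $L\setminus\Lambda_m$, we use $\Phi\le2$. At the other sites, $\Phi$ is a function of the patch. We also use $U\geq0$ and
\[
\sum_{w\in D_m}U(y_w)\ge\frac dq\sum_{\{w,w'\}\in E(\Lambda_m)}\lambda'\big(|y_w-y_{w'}|-1\big).
\]
Let $I$ be the resulting integral for one patch, including the factor $\zeta^{m^d}$. Then
\begin{equation}\label{e.YI}
Y(\theta)\le e^{o(\ell^d)}\max(1,I)^{C\ell^d/m^d}.
\end{equation}

\step{Step 2. Linearization in a patch.} Freeze the frame $(y_w)_{w\in D_m\setminus\Lambda_m}$, and fix an isometry $\iota$ which fits it within $C\ell^2\eta$. Two such isometries differ by at most $C\ell^2\eta$ on the frame, hence on its convex hull. Every patch with this frame can thus be written $y_w=\iota(w+u(w)/\lambda')$ with $|u|\le C\lambda\ell^2\eta$. For an edge $e=\{w,w'\}$,
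\[
\big|\lambda'(|y_w-y_{w'}|-1)-g_e(u)\big|\le C\lambda\ell^4\eta^2=:\beta,\qquad\text{and }\beta\to0.
\]
Put $v:=u\mathbf 1_{\Lambda_m}$ and $\gamma:=g(u-v)+\beta\mathbf 1$. The vector $\gamma$ depends only on the frame. The packing condition implies $v\in K_{\Lambda_m}(\gamma)$, and $\gamma+g(v)$ is within $2\beta$ of $\lambda'$ times the true gaps.

Since $\varphi$ is continuous with compact support and $\lambda'/\ln z\to1$, the exponent in $I$ is at most
\[
\theta\Psi_m^\varphi(\gamma+g(v))-\frac dq\sum_{e\in E(\Lambda_m)}\gamma_e+o(m^d),
\]
uniformly over the patches. Integration over the frame costs $\exp(Cm^{d-1}\ln\lambda)=e^{o(m^d)}$. Each site of $\Lambda_m$ brings a factor $\zeta/(\lambda')^d=e^{d-s+o(1)}$. By Proposition~\ref{p.stab}, or by~\eqref{e.opt} if $\theta=0$,
\[
\ln I\le(d-s)m^d+\sup_\gamma F_m(\gamma,\theta\Psi_m^\varphi)+o(m^d)\le\theta\ep m^d+o(m^d).
\]
Together with~\eqref{e.YI}, this proves the lemma.
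\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Let $W$ be a cube of side $j\ell$, tiled by $j^d$ cubes $Q$ of side $\ell$, and put $H:=\sum_Q\sum_{x\in\omega\cap Q'}\Phi(x)$. A packing of $W$ with $M$ points extends to a periodic packing of period $T=j\ell+1$, and
\[
z^M=\zeta^Me^{\lambda\rho_*T^d}e^{-\lambda\Delta}.
\]
Let $Z_W(\theta)$ be the partition function with the additional weight $e^{\theta H}$. We apply~\eqref{e.U} and forget the exclusion between different cubes, which gives
\begin{equation}\label{e.ZW}
Z_W(\theta)\le e^{\lambda\rho_*T^d}\,Y(\theta)^{j^d}.
\end{equation}
With $\theta=0$ and $j\to\infty$, Lemma~\ref{l.upper} gives $P(z)\le\rho_*\lambda+o(1)$. Lemma~\ref{l.lower} and~\eqref{e.lambda} then prove~(ii).

For (i), let $W^-$ be the concentric cube of side $j\ell-2$. The partition function in $W$ with any boundary condition is at least $Z_{W^-}$. The Gibbs property and Jensen's inequality give
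\[
\theta\,\E_zH\le\ln\E_ze^{\theta H}\le\ln Z_W(\theta)-\ln Z_{W^-}.
\]
If $\rho_z$ is the intensity of $\mathbb P_z$, then $\E_zH=j^d|Q'|\rho_z\E^0_z\Phi(0)$. We divide by $|W|$, let $j\to\infty$, and use~\eqref{e.ZW} and Lemmas~\ref{l.lower} and~\ref{l.upper}:
\[
\theta\rho_z\frac{|Q'|}{\ell^d}\,\E^0_z\Phi(0)\le\rho_*\lambda-P(z)+\ell^{-d}\ln Y(\theta)\le C\theta\ep+o(1).
\]
The Gibbs property also gives $\rho_z=z\,\mathbb P_z[\omega\cap B_1=\emptyset]\ge z(1-\rho_z|B_1|)$, so $\rho_z\ge c$ for $z\ge1$. Since $\ep$ is arbitrary, $\limsup_{z\to\infty}\E^0_z\Phi(0)\le0$.

The choice $\varphi=0$ shows that $\mathbb P^0_z[\delta_k(0)>\ep_0]\to0$ for every small $\ep_0$. The choices $\pm\varphi$ then show that the expectation of $\varphi(\gamma^z(0))$ tends to $\nu(\varphi)$. Both laws are $G$-invariant, so the restriction to invariant $\varphi$ loses nothing. We have proved vague convergence to a probability measure, hence weak convergence.\qed

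\appendix

\section{Rigidity of ordered regions}

This appendix proves Proposition~\ref{p.crystal}. The three lattices have covering radius at most $1/\sqrt2$~\cite{CS}.

\begin{lemma}[Matching]\label{l.match}
Let $\delta>0$ be sufficiently small.
\begin{itemize}
\item[(a)] If every point of $\iota(L)$ within distance $1$ of $y\in\omega$ is within $\delta$ of $\omega$, then $y$ is within $\delta$ of $\iota(L)$.
\item[(b)] An orthogonal map sending each $a\in A$ to within $\delta$ of $L$ is within $C\delta$ of an element of $G$.
\item[(c)] Let $\iota_x$ realize $\delta(x)$, and let $w\in L$ satisfy $C|w|^2\delta\le1$. If $\delta(y)\le\delta$ for all $y\in\omega$ within distance $C$ of the segment $[x,\iota_x(w)]$, then $\operatorname{dist}(\iota_x(w),\omega)\le C|w|^2\delta$.
\end{itemize}
By (a) and (b), the labelling in the introduction is unique up to $G$ when $\delta_k(x)\le c/k$.
\end{lemma}
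\begin{proof}
(a) The lattice point nearest to $y$ is within $\delta$ of a point $y'\in\omega$. Then $|y-y'|<1$, so $y'=y$.

(b) The nearest-point map sends $A$ to $A$. It preserves inner products, because they take finitely many values. It is thus induced by an orthogonal map preserving $A$, and hence $L$.

(c) Let $y$ be the point matched with $\iota_x(a)$, where $a\in A$. By (a), the linear part of $\iota_x^{-1}\iota_y$ sends $A$ to within $3\delta$ of $L$. By (b), after composing $\iota_y$ with an element of $G$, the linear parts of $\iota_x$ and $\iota_y$ differ by at most $C\delta$. Iterate along a lattice path from $0$ to $w$ which has at most $C|w|$ steps and stays at bounded distance from the segment. After $j$ steps the linear parts differ by at most $Cj\delta$, and the positions by at most $Cj^2\delta$.
\end{proof}

An \emph{infinitesimal motion} is an affine map with antisymmetric linear part.

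\begin{lemma}[Linear rigidity]\label{l.rigid}
There is $R\geq10$ such that every $u:L\cap B_R\to\R^d$ is, on $L\cap B_{10}$, within $C\max_{e\subseteq B_R}|g_e(u)|$ of an infinitesimal motion.
\end{lemma}
\begin{proof}
\textit{Step 1. Solutions on the whole lattice.} Let $\mathcal S$ be the space of $u:L\to\mathbb C^d$ with $g(u)=0$. Let $a,b\in A$ with $a\cdot b=\frac12$. Triangles are rigid, so on each plane $x+\Z a+\Z b$ the tangential part of $u\in\mathcal S$ is an infinitesimal motion. Hence $a\cdot u$ is affine along each lattice line parallel to $b$. This holds for $d$ independent vectors $b$, so $\mathcal S$ is finite-dimensional.

The translations act on $\mathcal S$ and commute. A joint eigenvector has the form $\chi(x)\xi$ with $(\chi(a)-1)\,a\cdot\xi=0$ for all $a\in A$. By Lemma~\ref{l.char}, $\chi$ is trivial. The translations are therefore unipotent, and $\mathcal S$ consists of polynomials. The top homogeneous part $p$ of a nonconstant element satisfies $a\cdot Dp(x)a=0$ for all $a$ and $x$. By~\eqref{A}, $Dp$ is antisymmetric everywhere, which forces $p$ to be linear. Thus $\mathcal S$ consists of infinitesimal motions.

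\step{Step 2. Localization.} By duality, a finitely supported linear functional which vanishes on $\mathcal S$ is a finite linear combination of the $g_e$. Apply this to the coordinates of the orthogonal projection of $u|_{L\cap B_{10}}$ onto the complement of the infinitesimal motions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.crystal}]
Let $x\in\omega$ be such that $x+B_{R_1}\subseteq Q'$, where $R_1$ is a large constant. Let $\delta_*\le\eta_0$ be the maximum of $\delta$ over the points of this ball. By Lemma~\ref{l.match}(c), there are points $\iota_x(w+u(w))\in\omega$, $w\in L\cap B_R$, with $|u|\le C\delta_*$. They are ordered, so $|g_e(u)|\le\eta+C\delta_*^2$. The infinitesimal motion given by Lemma~\ref{l.rigid} has size $O(\delta_*)$, and it can be replaced by a true isometry with an error $O(\delta_*^2)$. If $\eta_0$ is small, then
\[
\delta(x)\le C\eta+C\delta_*^2\le C\eta+\delta_*/2.
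\]
We iterate this inequality $C\ln\lambda$ times. As $m\gg\ln\lambda$, we get $\delta(x)\le C\eta$ at all points of $\omega\cap Q$ at distance at least $3m/4$ from $\partial Q$. Now pick $x\in\omega\cap Q''$ and take $\iota=\iota_x$. Lemma~\ref{l.match}(c) gives the first assertion. By Lemma~\ref{l.match}(a), the unmatched points lie within $m+1$ of $\partial Q$.
\end{proof}

\section{The cost of gaps and defects}

This appendix proves Proposition~\ref{p.deficit}. In each dimension we construct numbers $\mathcal E_x\ge0$ such that
\begin{equation}\label{e.ex}
\sum_x\mathcal E_x\le\Delta,\qquad \mathcal E_x\ge\frac d{2q}\sum_{y\sim x}(t_{xy}-Ct_{xy}^2)\quad\text{if }\delta(x)\le\eta_0.
\end{equation}
This gives the first inequality. The second one follows by compactness.

\subsection{Dimension $2$}

We use the classical argument of Fejes T\'oth~\cite{FT}. Let $R=1/\sqrt3$. No three of the open disks of radius $R$ centred on $\omega$ have a common point. The part of the Voronoi cell of $x$ inside its disk is therefore obtained by removing disjoint caps. A point at distance $r<2R$ removes a cap of half-angle $\vartheta=\arccos(r/2R)\le\pi/6$ and of area $\kappa(r)=R^2(\vartheta-\sin\vartheta\cos\vartheta)$. Set $\kappa(r)=0$ for $r\ge2R$, and
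\[
\mathcal E_x:=\rho_*\Big(6\kappa(1)-\sum_{y\ne x}\kappa(|x-y|)\Big).
\]
The area of a cap is strictly convex in $\vartheta$ and vanishes at $0$, and the half-angles add up to at most $\pi$. Hence $\mathcal E_x\ge0$, with equality only if six points at distance $1$ from $x$ form a regular hexagon. Since $\pi R^2-6\kappa(1)=1/\rho_*$, the cell has area at least $(1+\mathcal E_x)/\rho_*$. This gives the first part of~\eqref{e.ex}. If $\delta(x)\le\eta_0$, there are exactly six caps, and the second part follows from $-\rho_*\kappa'(1)=\frac13=\frac d{2q}$.

\subsection{Dimensions $8$ and $24$}

Let $r_8=\sqrt2$ and $r_{24}=2$. The lattice $r_dL$ is the only even unimodular lattice of minimal distance at least $r_d$, up to isometry~\cite{CS}. We use the following result, rescaled to our normalization, with $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$.

\begin{theorem}[\cite{Vi,CKMRV}]
There is a real radial Schwartz function $f$ on $\R^d$ such that $f(0)=1$, $\hat f(0)=1/\rho_*$, $\hat f\ge0$, and $f(x)\le0$ for $|x|\ge1$. The last inequality is strict unless $r_d^2|x|^2\in2\Z$.
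\end{theorem}

Poisson summation gives $\sum_{x\in L}f(tx)=\rho_*t^{-d}\sum_{\xi\in L^*}\hat f(\xi/t)$. At $t=1$, it forces $f$ and $\hat f$ to vanish on $L\setminus\{0\}$ and $L^*\setminus\{0\}$, respectively. By the sign conditions, all these zeros except those of $f$ on $A$ are critical points. Differentiating at $t=1$ shows that the radial derivative of $f$ at distance $1$ is $-d/(2q)$. The numbers $\mathcal E_x:=-\sum_{y\ne x}f(x-y)$ therefore satisfy the second part of~\eqref{e.ex}.

For $\xi\in T^{-1}\Z^d$, let $\hat\omega(\xi)=\sum_xe^{-2\pi i\xi\cdot x}$, the sum being over one period. As in~\cite{CE}, Poisson summation gives
\begin{equation}\label{e.CE}
\sum_x\mathcal E_x+T^{-d}\sum_{\xi\ne0}\hat f(\xi)|\hat\omega(\xi)|^2=M-\frac{M^2}{\rho_*T^d}=\frac{M}{\rho_*T^d}\,\Delta\le\Delta.
\end{equation}
This proves the first part of~\eqref{e.ex}. The Fourier term also detects vacancies. Choose a Schwartz function $\mathsf k\ge0$ of integral $1$ whose Fourier transform is supported in a closed ball about $0$, of radius less than $1$, on which $\hat f>0$. Write $\mathsf k*\omega=\sum_{y\in\omega}\mathsf k(\cdot-y)$. By Parseval's identity and~\eqref{e.CE},
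\begin{equation}\label{e.vac}
\int_{[0,T]^d}|\mathsf k*\omega-\rho_*|^2=\frac{\Delta^2}{T^d}+T^{-d}\sum_{\xi\ne0}|\hat{\mathsf k}(\xi)|^2|\hat\omega(\xi)|^2\le C\Delta.
\end{equation}

\subsection{Counting the defects}

We claim that there is $R=R(\eta_0)$ such that, in any packing, $\delta(x)>\eta_0$ implies
\begin{equation}\label{e.local}
\sum_{y\in\omega\cap(x+B_R)}\mathcal E_y+\int_{x+B_R}|\mathsf k*\omega-\rho_*|^2\ge\frac1R,
\end{equation}
where the integral is omitted if $d=2$. Summing~\eqref{e.local} over such $x$ in one period and using~\eqref{e.ex} and~\eqref{e.vac} then completes the proof of Proposition~\ref{p.deficit}.

Suppose that the claim fails. By compactness, there is a packing $\omega\ni0$ with $\delta(0)\ge\eta_0$ and $\mathcal E_y=0$ for all $y$, which also satisfies $\mathsf k*\omega\equiv\rho_*$ if $d\ne2$. If $d=2$, every point is surrounded by a regular hexagon of side $1$. Then $\omega$ is a triangular lattice, a contradiction.

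If $d\in\{8,24\}$, all squared distances in $r_d\omega$ are even integers. The group $L'$ generated by $\omega$ is thus such that $r_dL'$ is an even lattice. The identity $\mathsf k*\omega\equiv\rho_*$ shows that $r_d\omega$ has density $1$, so $r_dL'$ has full rank and is unimodular. The nonzero vectors of the dual of $L'$ have length greater than $1$, and Poisson summation gives $\mathsf k*L'\equiv\rho_*$. Since $\mathsf k\ge0$ and $\omega\subseteq L'$, we must have $\omega=L'$. Hence $\omega$ is an isometric copy of $L$, again a contradiction.\qed

{\small
\begin{thebibliography}{99}
\bibitem{Ar} D. Aristoff. Percolation of hard disks. \emph{J. Appl. Probab.} 51, 2014.
\bibitem{BRR} K. J. B\"or\"oczky, D. Radchenko and J. P. G. Ramos. A quantitative stability result for the sphere packing problem in dimensions 8 and 24. \emph{J. Reine Angew. Math.}, 2024.
\bibitem{BMP} L. Bowen, M. Michelen and W. Perkins. A phase transition for the hard sphere model on the hyperbolic plane. arXiv:2607.23873, 2026.
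\bibitem{CE} H. Cohn and N. Elkies. New upper bounds on sphere packings I. \emph{Ann. of Math.} 157, 2003.
\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska. The sphere packing problem in dimension 24. \emph{Ann. of Math.} 185, 2017.
\bibitem{CS} J. H. Conway and N. J. A. Sloane. \emph{Sphere Packings, Lattices and Groups}. Springer, third edition, 1999.
\bibitem{DTS} A. Donev, S. Torquato and F. H. Stillinger. Pair correlation function characteristics of nearly jammed disordered and ordered hard-sphere packings. \emph{Phys. Rev. E} 71, 2005. arXiv:cond-mat/0408550.
\bibitem{FT} L. Fejes T\'oth. \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}. Springer, 1953.
\bibitem{Fi} M. E. Fisher. Bounds for the derivatives of the free energy and the pressure of a hard-core system near close packing. \emph{J. Chem. Phys.} 42, 1965.
\bibitem{Ga} A. T. Ga\'al. Long-range order in a hard disk model in statistical mechanics. \emph{Electron. Commun. Probab.} 19, 2014.
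\bibitem{GM} B. Groh and B. Mulder. Hard-sphere solids near close packing: testing theories for crystallization. arXiv:cond-mat/9907120, 1999.
\bibitem{Mag} A. Magazinov. On percolation of two-dimensional hard disks. \emph{Comm. Math. Phys.} 364, 2018.
\bibitem{MP} A. Magazinov and R. Peled. Concentration inequalities for log-concave distributions with applications to random surface fluctuations. \emph{Ann. Probab.} 50, 2022.
\bibitem{Mau} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 1991.
\bibitem{NS} H. Narayanan and S. Sheffield. Large deviations for random hives and the spectrum of the sum of two random matrices. \emph{Ann. Probab.} 52, 2024.
\bibitem{RMN} C. Rasc\'on, L. Mederos and G. Navascu\'es. Theoretical approach to the correlations of a hard-sphere crystal. arXiv:cond-mat/9605194, 1996.
\bibitem{Ri} T. Richthammer. Translation-invariance of two-dimensional Gibbsian point processes. \emph{Comm. Math. Phys.} 274, 2007.
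\bibitem{Ru} D. Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
\bibitem{SW} Z. W. Salsburg and W. W. Wood. Equation of state of classical hard spheres at high density. \emph{J. Chem. Phys.} 37, 1962.
\bibitem{Sc} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.
\bibitem{Sh} S. Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.
\bibitem{SS} F. H. Stillinger and Z. W. Salsburg. Limiting polytope geometry for rigid rods, disks, and spheres. \emph{J. Stat. Phys.} 1, 1969.
\bibitem{SSK} F. H. Stillinger, Z. W. Salsburg and R. L. Kornegay. Rigid disks at high density. \emph{J. Chem. Phys.} 43, 1965.
\bibitem{Vi} M. Viazovska. The sphere packing problem in dimension 8. \emph{Ann. of Math.} 185, 2017.
\end{thebibliography}
}

\end{document}
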